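\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cala}{\mathcal A}
\newcommand{\calc}{\mathcal C}
\newcommand{\calh}{\mathcal H}
\newcommand{\calm}{\mathcal M}
\newcommand{\calr}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{^{-1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{JSJ decompositions without finite presentation:\\ a criterion for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
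Guirardel and Levitt proved that a finitely presented group has a JSJ decomposition over any family of subgroups. We replace finite presentability by a condition which is necessary and sufficient for finitely generated groups. The group must act on a connected simplicial complex with trivial first cohomology and finitely many orbits of edges, with vertex stabilizers which are small in universally elliptic trees. There may be infinitely many orbits of triangles. In particular, a presentation over small subgroups may contain arbitrarily many relators with three syllables. We show that four syllables are too many, and that accessibility does not imply the existence of a relative JSJ decomposition.
\end{abstract}

\section{Introduction}

The JSJ decomposition of a $3$-manifold cuts it along a canonical system of tori. Analogues for finitely presented groups were constructed by Rips--Sela, Dunwoody--Sageev and Fujiwara--Papasoglu \cite{RS,DS,FP}, each time for a specific class of edge groups. Guirardel and Levitt \cite{GL09,GL17} then gave a definition which makes sense for any family $\cala$ of subgroups of a finitely generated group $G$ that is closed under conjugation and passing to subgroups.

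An \emph{$\cala$-tree} is a $G$-tree with edge stabilizers in $\cala$. It is \emph{universally elliptic} if each of its edge stabilizers fixes a point in all $\cala$-trees. A \emph{JSJ tree}, or JSJ decomposition, is a universally elliptic tree which maps equivariantly to every other one. The main theorem of \cite{GL09} (Theorem 4.3 there, Theorem 2.16 in \cite{GL17}) says that a finitely presented group has a JSJ tree over every $\cala$, with finitely generated edge and vertex stabilizers. Finite generation of $G$ is not enough, because of Dunwoody's inaccessible group \cite{Du93}. The purpose of this paper is to find what should take the place of finite presentability.

\paragraph{Models.}
A finitely presented group acts freely on a simply connected complex with finitely many orbits of edges and of triangles. The proof of the existence theorem uses a bound on the number of tracks in this complex, which comes from counting triangles. We will count edges instead.

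\begin{dfn*}
A \emph{model} of $G$ is a connected simplicial complex $X$ with a simplicial action of $G$, such that $H^1(X;\Z)=0$ and there are finitely many orbits of edges.
\end{dfn*}

A model need not be locally finite or cocompact, and its stabilizers need not be finitely generated. A subgroup is \emph{small in a tree} if it fixes a vertex or an end, or preserves a line. A group is \emph{small} if it contains no non-abelian free group; it is then small in every tree.

\paragraph{Existence.}
Our main result is the following. It also holds relative to a family of subgroups (Theorem \ref{thm_exist}).

\begin{thmi}\label{i_exist}
A finitely generated group $G$ has a JSJ decomposition over $\cala$ if and only if it has a model whose vertex stabilizers are small in every universally elliptic $\cala$-tree.

In particular, if $G$ has a model with small vertex stabilizers, it has a JSJ decomposition over every family $\cala$.
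\end{thmi}

Necessity is immediate, since a JSJ tree is such a model. The content of the theorem is sufficiency, because a model can often be read from a presentation with no knowledge of the splittings of $G$. When the stabilizers are elliptic, we also get a JSJ tree with no more orbits of edges than the model, which is the best possible bound (Theorem \ref{thm_size}).

\begin{cori}\label{i_cor}
In each of the following cases, the finitely generated group $G$ has a JSJ decomposition over every $\cala$, relative to any finite family of finitely generated subgroups.
\begin{enumerate}
\item $G$ is of type $FP_2$ over some non-zero commutative ring. In the non-relative case, some JSJ tree has finitely generated edge and vertex stabilizers.
\item $G$ is hyperbolic relative to finitely many finitely generated subgroups, each of which is small or as in (1).
\item $G$ is a quotient of $F*P_1*\dots*P_m$, with $F$ free of finite rank and the $P_i$ small, by finitely many arbitrary relators together with any set of relators of the form
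\[p_1w_1\,p_2w_2\,p_3w_3,\]
where $p_j\in P_1\cup\dots\cup P_m$ and the $w_j$ range over a fixed finite set.
\end{enumerate}
\end{cori}

The first case contains the theorem of Guirardel and Levitt. The third one contains groups which are not of type $FP_2$ over any ring, already when the $P_i$ are cyclic (Example \ref{ex_three}).

\paragraph{Non-existence.}
One might hope to allow relators with any bounded number of syllables, or finitely presented vertex stabilizers. One might also hope that, as for splittings over finite groups, a JSJ decomposition exists as soon as reduced splittings have boundedly many edges. None of these statements is true.

\begin{thmi}\label{i_no}
\begin{enumerate}
\item There is a quotient of $BS(1,2)*BS(1,2)$ by relators with four syllables which has no JSJ decomposition over any family containing its subgroups isomorphic to $\Z^2$. It acts on a simply connected square complex with one orbit of edges and solvable vertex stabilizers.
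\item There is a finitely presented group with no JSJ decomposition over finitely generated abelian subgroups relative to a single subgroup $H\simeq\Z[1/2]$. Yet its reduced splittings over these subgroups have boundedly many edges.
\item There is an amalgam of two finitely presented groups which has no JSJ decomposition over finitely generated abelian subgroups.
\end{enumerate}
\end{thmi}

We only deal with existence: flexible vertices of the JSJ trees obtained here are not described.

\medskip
The paper is organized as follows. After the preliminaries, Section \ref{sec_res} resolves an action on a tree by means of a model, following Dunwoody, Delzant--Potyagailo and Louder--Touikan. Its main point is that the translation lengths of the resolution span a vector space whose dimension is controlled by the edges of the model. Section \ref{sec_jsj} proves Theorem \ref{i_exist} and compares it with earlier work. Corollary \ref{i_cor} is proved in Section \ref{sec_ex}, and Theorem \ref{i_no} in Section \ref{sec_no}.

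\section{Preliminaries}

Throughout, $G$ is finitely generated, $\cala$ is as above, and $\calh$ is an arbitrary (possibly empty) family of subgroups.

\subsection*{Trees}

Trees are simplicial, and $G$ acts on them without inversion. A subgroup is \emph{elliptic} if it fixes a vertex; it then fixes a vertex in each invariant subtree. Every $G$-tree contains a minimal invariant subtree, which has finitely many orbits of edges. If the edge stabilizers of a minimal tree are finitely generated, so are its vertex stabilizers \cite[Lemma 1.11]{Gu}.

A tree $T$ \emph{dominates} $U$ if its vertex stabilizers are elliptic in $U$. A tree $T'$ \emph{refines} $T$ if $T$ is obtained from it by collapsing orbits of edges. We then view $E(T)$ as a subset of $E(T')$. The edges of a ray of $T$ lie on a ray of $T'$, so we also have an equivariant inclusion $\partial T\subset\partial T'$.

\subsection*{Universal ellipticity}

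An \emph{$(\cala,\calh)$-tree} is a minimal tree, possibly a point, with edge stabilizers in $\cala$ and in which all groups of $\calh$ are elliptic. Universally elliptic trees and JSJ trees relative to $\calh$ are defined as in the introduction, using $(\cala,\calh)$-trees only. We need two facts from \cite[Lemmas 3.2, 3.6, 3.8]{GL09}; see \cite[Section 2]{GL17} for the relative setting.

\begin{lem}\label{lem_GL}
Let $T$ and $U$ be universally elliptic trees.
\begin{enumerate}
\item Some universally elliptic tree refines $T$ and dominates $U$.
\item If every element which is hyperbolic in $U$ is hyperbolic in $T$, then $T$ dominates $U$.\qed
\end{enumerate}
\end{lem}

\subsection*{Models}

Let $Y$ be a connected graph, with loops and multiple edges allowed. A set $\calc$ of closed edge paths \emph{fills} $Y$ if any integral $1$-cochain with zero sum along each path of $\calc$ is a coboundary. For instance, the triangles of a model fill its $1$-skeleton.

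\begin{lem}\label{lem_fill}
Let $G$ act on $Y$ with finitely many orbits of edges. Let $\calc$ be an invariant set of closed paths which fills $Y$ and contains only finitely many orbits of paths of length at least $4$. Then $G$ has a model with vertex set $V(Y)$, in which the endpoints of any edge of $Y$ are equal or adjacent. It is cocompact if $\calc/G$ is finite.
\end{lem}

\begin{proof}
Declare that a set of vertices spans a simplex of $X$ if it is a singleton, or lies on one edge of $Y$, or lies on one path of $\calc$. Paths of length at most $3$ create no new adjacency, so $X$ has finitely many orbits of edges.

A $1$-cocycle $c$ of $X$ induces a cochain on $Y$. This cochain has zero sum along each path of $\calc$, since the path lies in a simplex. So it equals $d\phi$ for some $\phi:V(Y)\to\Z$. The endpoints of any edge of $X$ are joined by a path of $Y$ lying in one simplex, so $c=d\phi$ on $X$.
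\end{proof}

\begin{lem}\label{lem_enlarge}
Let $X$ be a model.
\begin{enumerate}
\item Given finitely many pairs of distinct vertices, there is a model with the same vertices, containing the edges of $X$, in which these pairs are adjacent.
\item Given a finitely generated subgroup $K$, there is a model with vertex set $V(X)\sqcup G/K$ containing the edges of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
We enlarge the $1$-skeleton of $X$ and its set of triangles, and apply Lemma \ref{lem_fill}.

For (1), add a free orbit of edges for each pair. Also add the orbit of a closed path which crosses the new edge once and otherwise stays in $X$.

For (2), fix $x\in V(X)$ and add an edge $e_g$ from $gK$ to $gx$ for each $g\in G$. For each $s$ in a finite generating set of $K$, add the orbit of a closed path made of $e_1$, a path in $X$, and the reverse of $e_s$. Consider a cochain with zero sum on the triangles and on these paths. After subtracting a coboundary it vanishes on $X$. It then takes the same value on $e_g$ and $e_{gs}$, hence on all edges issued from $gK$. So it is a coboundary.
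\end{proof}

\section{Resolutions}\label{sec_res}

In this section $X$ is a model with $n$ orbits of edges, $T$ is a $G$-tree, and
\[f:V(X)\to V(T)\cup\partial T\]
is equivariant. A vertex $x$ is \emph{ideal} if $f(x)\in\partial T$, and \emph{ordinary} otherwise. We assume:
\begin{equation}\label{eq_conn}
\text{the ordinary vertices span a non-empty connected subgraph of $X$.}
\end{equation}

\subsection{The dual forest}

For vertices $x,y$ which are equal or adjacent, let $\gamma_{xy}=\gamma_{yx}$ be a copy of the geodesic of $T$ between $f(x)$ and $f(y)$. It is a point, a segment, a ray or a line, except that it is empty if $f(x)=f(y)\in\partial T$. Its extremity on the side of $f(x)$ is called its \emph{$x$-end}.

Whenever $\{x,y,z\}$ is a simplex, with repetitions allowed, we glue $\gamma_{xy}$ to $\gamma_{xz}$ by identifying the vertices and edges which have the same image in $T$. Since $T$ is a tree, the following holds:
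\begin{equation}\label{eq_glue}
\text{if $\gamma_{xy}$ and $\gamma_{xz}$ are glued at $p$, they are glued all the way from $p$ to their $x$-end.}
\end{equation}
Let $D$ be the resulting graph. It has an action of $G$, and an equivariant map $D\to T$ which sends edges to edges. Each $\gamma_{xy}$ embeds in $D$. The edges of $D$ are the tracks of \cite{Du85}.

\begin{lem}\label{lem_forest}
The graph $D$ is a forest.
\end{lem}

\begin{proof}
Fix an oriented edge $\tau$ of $D$, with image $e$ in $T$. Let $c(x,y)\in\{0,\pm1\}$ be the algebraic number of times that $\gamma_{xy}$ crosses $\tau$, when run from its $x$-end to its $y$-end.

Consider the three geodesics associated with a triangle of $X$. Either none of them contains a copy of $e$, or exactly two do. In the latter case these two copies are glued, and they are crossed in opposite directions as one goes around the triangle. Thus $c$ is a cocycle, and $c(x,y)=\phi(y)-\phi(x)$ for some $\phi:V(X)\to\Z$.

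For a vertex $p$ of $\gamma_{xy}$, let $\Phi(p)$ be $\phi(x)$ plus the algebraic number of crossings of $\tau$ between the $x$-end and $p$. Exchanging $x$ and $y$ gives the same value, because $c=d\phi$. By \eqref{eq_glue}, $\Phi$ is compatible with the gluings, so it is defined on $V(D)$. It changes across $\tau$ and across no other edge. Therefore $\tau$ lies on no circuit.
\end{proof}

By \eqref{eq_conn}, the points $\gamma_{xx}$ with $x$ ordinary all lie in one component $S$ of $D$. This is a $G$-tree, which we call the \emph{resolution} of $f$. The stabilizer of an ordinary vertex $x$ fixes $\gamma_{xx}\in S$.

\subsection{Translation lengths}

Let $\Lambda$ be the $\Q$-vector space with basis the set of orbits of non-oriented edges of $D$. For an edge $\tau$, let $\lambda(\tau)\in\Lambda$ be its orbit, and extend $\lambda$ additively to segments. If $g$ is hyperbolic in $S$, let $\ell(g)\in\Lambda$ be the value of $\lambda$ on a fundamental segment of its axis. We write $\bar\tau$ for the reverse of an oriented edge $\tau$.

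\begin{lem}\label{lem_key}
There are a subspace $L\subset\Lambda$ with $\dim L\le 3n$, and a $G$-invariant map $h$ from the oriented edges of $D$ to $\Lambda/L$, such that the following hold in $\Lambda/L$:
\begin{enumerate}
\item $h(\tau)+h(\bar\tau)=\lambda(\tau)$ for every edge $\tau$;
\item $h(\tau)+h(\tau')=0$ whenever $\tau\ne\tau'$ have the same origin.
\end{enumerate}
If there is no ideal vertex, then $\dim L\le n$.
\end{lem}

\begin{proof}
\emph{Step 1: definition of $L$.} When $\gamma_{xy}$ is non-empty, let $r(x,y)$ be its $x$-end. It is a vertex of $D$ if $x$ is ordinary, and an end of a component of $D$ if $x$ is ideal. To each $r=r(x,y)$ we attach a function $\beta_r$ on the vertices of the component containing $r$.

If $r$ is a vertex, set $\beta_r(p)=\lambda([r,p])$. If $r$ is an end, let $\beta_r$ be a $\Lambda$-valued Busemann function: $\beta_r(p)-\beta_r(q)=\lambda([p,q])$ whenever $q$ is the neighbour of $p$ in the direction of $r$. Such a function is unique up to an additive constant. So, for $g$ fixing $r$, the difference $\beta_r\circ g-\beta_r$ is a constant $\chi_r(g)$, and $\chi_r$ is a homomorphism from the stabilizer $G_r$ to $\Lambda$. It vanishes on elliptic elements, and these form the kernel of the usual translation homomorphism $G_r\to\Z$. Hence $\chi_r$ has cyclic image.

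The ends $r(x,y)$ fall into at most $2n$ orbits. The images of the $\chi_r$ therefore span a subspace $L_0$ of dimension at most $2n$, and $L_0=0$ if there is no ideal vertex. We choose $\beta_r$ for one end in each orbit and transport it by $G$. Modulo $L_0$, we then have $\beta_{gr}(gp)=\beta_r(p)$ for all $g,r,p$.

The sum $\beta_{r(x,y)}+\beta_{r(y,x)}$ is constant on $\gamma_{xy}$. This constant is zero if $x=y$. Otherwise its class modulo $L_0$ depends only on the orbit of the edge $xy$. Let $L$ be spanned by $L_0$ and one such constant for each orbit of edges. Then $\dim L\le\dim L_0+n$.

For $p\in\gamma_{xy}$, let $\beta_{xy}(p)$ be the class of $\beta_{r(x,y)}(p)$ in $\Lambda/L$. By the definition of $L$ and by \eqref{eq_glue},
\begin{equation}\label{eq_beta}
\beta_{xy}(p)=-\beta_{yx}(p),\qquad \beta_{xy}(p)=\beta_{xz}(p)\ \text{ if $\gamma_{xy}$ and $\gamma_{xz}$ are glued at $p$.}
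\end{equation}

\emph{Step 2: definition of $h$.} Let $\tau$ be an edge oriented from $p$ to $q$. Choose $\gamma_{xy}$ containing $\tau$, with $\tau$ pointing to the $x$-end, and set $h(\tau)=\beta_{xy}(p)$. By \eqref{eq_beta}, this value is unchanged when we pass from $\gamma_{xy}$ to a geodesic $\gamma_{xz}$ or $\gamma_{zy}$ glued to it along $\tau$. So $h$ is well defined, and it is $G$-invariant. Assertion (1) holds because
\[h(\tau)+h(\bar\tau)=\beta_{xy}(p)+\beta_{yx}(q)=\beta_{xy}(p)-\beta_{xy}(q)=\lambda(\tau).\]

\emph{Step 3: proof of (2).} Fix a vertex $p$ of $D$. Any two geodesics $\gamma_{xy}$ through $p$ are related by a chain of gluings at $p$. By \eqref{eq_beta}, all the $\beta_{xy}(p)$ are equal up to sign. If they vanish, then $h$ vanishes on all edges with origin $p$, and we are done.

Suppose that they do not vanish. Then $p$ is interior to each $\gamma_{xy}$ through it, since $\beta_{xy}$ is zero at an endpoint. Let $\gamma_{xy}$ and $\gamma_{xz}$ be glued at $p$. They share the edge at $p$ pointing to their $x$-end. If their other edges at $p$ were distinct, $\gamma_{yz}$ would pass through $p$ and be glued to both. At $p$ we would get
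\[\beta_{xy}=\beta_{xz}=-\beta_{zx}=-\beta_{zy}=\beta_{yz}=\beta_{yx}=-\beta_{xy},\]
which is impossible for a non-zero element of a $\Q$-vector space. Thus all geodesics through $p$ contain the same two edges at $p$, and $p$ has valence $2$. The values of $h$ on these two edges are $\beta_{xy}(p)$ and $\beta_{yx}(p)$, whose sum is zero.
\end{proof}

\begin{cor}\label{cor_len}
If a segment $\sigma$ of $D$ consists of the consecutive edges $\tau_1,\dots,\tau_k$, then $\lambda(\sigma)=h(\tau_1)+h(\bar\tau_k)$ in $\Lambda/L$. If $g$ is hyperbolic in $S$, then $\ell(g)\in L$.
\end{cor}

\begin{proof}
Add the relations (1) for the $\tau_i$, and use $h(\bar\tau_i)+h(\tau_{i+1})=0$. If $\sigma$ is a fundamental segment of the axis of $g$, the next edge of the axis is $g\tau_1$. So $h(\bar\tau_k)=-h(g\tau_1)=-h(\tau_1)$.
\end{proof}

\subsection{Refinements}

Let $T'$ refine $T$. A \emph{lift} of $f$ is an equivariant map $f':V(X)\to V(T')\cup\partial T'$ with the following two properties. If $x$ is ideal, then $f'(x)=f(x)$. If $x$ is ordinary, then $f'(x)$ is a vertex which collapses to $f(x)$. Let $S'$ be the resolution of a lift $f'$.

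\begin{lem}\label{lem_ref}
An element $g$ is hyperbolic in $S$ if and only if it is hyperbolic in $S'$ and its axis contains an edge lying over $E(T)$.
\end{lem}

\begin{proof}
The collapse $T'\to T$ maps each geodesic $\gamma'_{xy}$ onto $\gamma_{xy}$, compatibly with the gluings. It induces an equivariant map $S'\to S$, which collapses exactly the edges not lying over $E(T)$. An edge $e\in E(T)$ separates $f'(x)$ from $f'(y)$ if and only if it separates $f(x)$ from $f(y)$. So the copies of $e$ are glued in the same way in both constructions, and $S'\to S$ is injective on non-collapsed edges.

If $g$ is elliptic in $S'$, or if its axis is collapsed, then $g$ fixes a vertex of $S$. Otherwise the axis maps to a bi-infinite path with no repeated edge. This path is a line of $S$ along which $g$ translates.
\end{proof}

\section{The JSJ deformation space}\label{sec_jsj}

\subsection{Existence}

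\begin{thm}\label{thm_exist}
A finitely generated group $G$ has a JSJ tree over $\cala$ relative to $\calh$ if and only if it has a model $X$ such that:
\begin{itemize}
\item[(i)] each vertex stabilizer of $X$ is small in every universally elliptic tree;
\item[(ii)] each $H\in\calh$ fixes a vertex of $X$ whose stabilizer is elliptic in every universally elliptic tree.
\end{itemize}
\end{thm}

Theorem \ref{i_exist} is the case $\calh=\emptyset$. We deduce Theorem \ref{thm_exist} from the following accessibility statement, which is proved afterwards.

\begin{prop}\label{prop_acc}
Let $T_1,T_2,\dots$ be $G$-trees, each refining the previous one. Let $X$ be a model whose vertex stabilizers are small in every $T_k$. There is a $G$-tree $S$ such that:
\begin{enumerate}
\item $S$ maps equivariantly to some $T_k$, sending edges to edges;
\item any element which is hyperbolic in some $T_k$ is hyperbolic in $S$;
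\item any vertex stabilizer of $X$ which is elliptic in every $T_k$ is elliptic in $S$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_exist}]
A JSJ tree is a model satisfying (i) and (ii). Conversely, let $X$ be such a model.

Since $G$ is countable, there is a sequence of universally elliptic trees $U_1,U_2,\dots$ such that any element hyperbolic in some universally elliptic tree is hyperbolic in some $U_k$. By Lemma \ref{lem_GL}(1), there are universally elliptic trees $T_k$ such that $T_k$ dominates $U_k$ and $T_{k+1}$ refines $T_k$. Apply Proposition \ref{prop_acc}, and let $S_0$ be a minimal subtree of $S$.

By Assertion (1), edge stabilizers of $S_0$ fix edges of some $T_k$. So they belong to $\cala$ and are elliptic in all $(\cala,\calh)$-trees. By Assertion (3) and (ii), the groups of $\calh$ are elliptic in $S_0$. Thus $S_0$ is a universally elliptic $(\cala,\calh)$-tree. By Assertion (2) and Lemma \ref{lem_GL}(2), it dominates every universally elliptic tree.
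\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_acc}]
There are finitely many orbits of vertices in $X$. After discarding finitely many $T_k$, we may assume that each vertex stabilizer $G_x$ is elliptic in all $T_k$ or in none. We first modify $X$ so as to get maps $f_k:V(X)\to V(T_k)\cup\partial T_k$ which satisfy \eqref{eq_conn}, with $f_{k+1}$ a lift of $f_k$. All choices below are made equivariantly.

Suppose that $G_x$ is elliptic in all $T_k$. The preimage in $T_{k+1}$ of a fixed vertex of $T_k$ is a $G_x$-invariant subtree, so it contains a fixed vertex. We can thus choose fixed vertices $f_k(x)\in T_k$, with $f_{k+1}(x)$ collapsing to $f_k(x)$. If all vertices are of this type, we leave $X$ unchanged. Otherwise we make two modifications.

If $G_x$ is not elliptic in $T_1$, it preserves a set $\Omega_x\subset\partial T_1$ with one or two elements. Replace $x$ by vertices $(x,\omega)$ for $\omega\in\Omega_x$, and set $f_k(x,\omega)=\omega\in\partial T_k$. A set of vertices spans a simplex of the new complex if its projection spans a simplex of $X$. The new complex has finitely many orbits of edges. Its projection to $X$ is a homotopy equivalence: any section on vertices is simplicial, and its composition with the projection is contiguous to the identity. So we still have a model.

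Next, use Lemma \ref{lem_enlarge} to add a free orbit of vertices $z_g$, for $g\in G$, and define $f_k$ on them as in the elliptic case. By the same lemma, we may make $z_1$ adjacent to $z_s$ for each $s\neq1$ in a finite generating set of $G$, and to one vertex in each other orbit of ordinary vertices. Now \eqref{eq_conn} holds.

Let $n$ be the number of orbits of edges of the resulting model, and let $S_k$ be the resolution of $f_k$. By Lemma \ref{lem_ref}, the set of hyperbolic elements of $S_k$ is non-decreasing in $k$. We claim that it increases strictly at most $3n$ times.

Otherwise there are indices $k_0<\dots<k_{3n}$, and elements $g_i$ which are hyperbolic in $S_{k_i+1}$ but not in $S_{k_i}$. Fix $k>k_{3n}$ and consider the vectors $\ell(g_i)$ computed in $S_k$. By Lemma \ref{lem_ref}, $\ell(g_i)$ has a non-zero coordinate on some orbit of edges lying over $E(T_{k_i+1})$. For $j>i$ the same coordinate of $\ell(g_j)$ is zero, since $E(T_{k_i+1})\subset E(T_{k_j})$. These $3n+1$ vectors are therefore linearly independent. This contradicts Corollary \ref{cor_len}, and proves the claim.

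Take $S=S_k$, with $k$ so large that the set of hyperbolic elements no longer changes. Assertions (1) and (3) hold for any resolution. An element which is hyperbolic in some $T_j$ is hyperbolic in $T_j$ for all large $j$. It is then hyperbolic in $S_j$, which maps to $T_j$, and hence in $S$.
\end{proof}

\begin{cor}\label{cor_small}
If $G$ has a model with small vertex stabilizers, it has a JSJ tree over every $\cala$, relative to every finite family $\calh$ of finitely generated subgroups.
\end{cor}

\begin{proof}
For each $H\in\calh$, add an orbit of vertices $G/H$ by Lemma \ref{lem_enlarge}. The new stabilizers are elliptic in all $(\cala,\calh)$-trees, so Theorem \ref{thm_exist} applies.
\end{proof}

\subsection{Size and finite generation}

\begin{thm}\label{thm_size}
Let $X$ be as in Theorem \ref{thm_exist}, with $n$ orbits of edges. Assume that all its vertex stabilizers are elliptic in every universally elliptic tree. Then some JSJ tree has at most $n$ orbits of edges.

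If moreover $X$ has finitely many orbits of triangles and finitely generated edge stabilizers, this tree has finitely generated edge and vertex stabilizers.
\end{thm}

The bound is attained when $X$ is itself a JSJ tree with as few orbits of edges as possible.

\begin{proof}
In this situation the proof above leaves $X$ unchanged and there is no ideal vertex, so $\dim L\le n$. Consider the JSJ tree $S_0\subset S$. We may assume that it is not a point, and in particular that $n\ge1$.

Call a vertex of $S_0$ \emph{essential} if it has valence at least $3$ in $S_0$, or if its stabilizer exchanges its two edges. If there is no essential vertex, $G$ acts on the line $S_0$ by translations, and erasing vertices gives a JSJ tree with one orbit of edges.

Otherwise the essential vertices cut $S_0$ into segments. No element flips such a segment, since its midpoint would be an essential vertex. Erasing the other vertices thus gives a tree with the same edge stabilizers and the same elliptic subgroups, which is a JSJ tree. Lemma \ref{lem_key}(2) and the invariance of $h$ show that $h$ vanishes on the edges of $S_0$ issued from an essential vertex. So $\lambda(\sigma)\in L$ for each segment $\sigma$, by Corollary \ref{cor_len}. Segments in distinct orbits involve disjoint sets of orbits of edges, so they give linearly independent vectors. There are therefore at most $n$ orbits of segments.

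For the last assertion, let $\tau$ be an edge of $S$. Consider the graph whose vertices are the edges $xy$ of $X$ with $\tau\subset\gamma_{xy}$, and whose edges are the triangles having two such sides. It is connected by the definition of the gluings. Each $\gamma_{xy}$ is finite, so there are finitely many $G$-orbits of pairs formed by an edge or triangle of $X$ and an edge of $S$ lying on one of its geodesics. Hence $G_\tau$ acts cocompactly on this graph. The stabilizer in $G_\tau$ of the vertex $xy$ contains $G_x\cap G_y$ with index at most $2$, so it is finitely generated. It follows that $G_\tau$ is finitely generated. Finite generation of the vertex stabilizers of the minimal tree follows.
\end{proof}

\subsection{Relation with other results}

Besides the finitely presented case, Guirardel and Levitt prove existence relative to a finite family $\calh$ when $G$ is finitely presented relative to $\calh$ \cite[Theorem 5.1]{GL09}. This is also a case of Theorem \ref{thm_exist}, by Proposition \ref{prop_pres} below. Their proofs rest on Dunwoody's bound on the number of non-parallel tracks \cite{Du85}, in the form used by Fujiwara--Papasoglu \cite{FP}. That bound applies to almost finitely presented groups, so the extension to groups of type $FP_2$ is not the new point here.

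Louder and Touikan \cite{LT} observe that Bestvina--Feighn accessibility \cite{BF1} persists for cocompact actions on complexes with $H^1(X;\Z/2)=0$, whose cell stabilizers are slender, ascending HNN extensions of slender groups, or elliptic. They use this to define slender JSJ decompositions. Sending vertices to ends of the tree is an idea of Delzant--Potyagailo \cite{DP}, developed in \cite{LT}. Lemma \ref{lem_key} is inspired by the classical fact that a normal curve is determined by its intersection numbers with the edges, and by the study of the group generated by translation lengths in \cite{GaL}. What it adds is a bound with no finiteness assumption on triangles, valid in the presence of ideal vertices.

Other results dispense with finite presentability by restricting edge groups. Acylindricity gives abelian JSJ decompositions of torsion-free CSA groups, and small or virtually cyclic ones for groups hyperbolic relative to finitely generated small subgroups \cite{GL17}. Dunwoody \cite{Du98} relates infinite sequences of splittings to ascending chains of subgroups of edge groups. For finite edge groups, MacManus \cite{Ma} derives relative accessibility from a finiteness condition on the cycle space of a coned-off graph. Theorem \ref{thm_exist} puts no condition on $\cala$.

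\section{Examples}\label{sec_ex}

\subsection{Presentations with three syllables}

Let $P_1,\dots,P_m$ be subgroups of $G$, with $m\geq0$, and let $F$ be a free group of finite rank. Consider an epimorphism $\Gamma=F*P_1*\dots*P_m\to G$ which extends the inclusions, and let $N$ be its kernel. Fix a finite set $W\subset\Gamma$. A \emph{three-syllable word} is an element $p_1w_1p_2w_2p_3w_3$ with $p_j\in P_1\cup\dots\cup P_m$ and $w_j\in W$.

\begin{prop}\label{prop_pres}
Let $\calr\subset N$ consist of finitely many arbitrary elements and any number of three-syllable words. Assume that every homomorphism $N\to\Z$ which kills all $\Gamma$-conjugates of the elements of $\calr$ is trivial. Then $G$ has a model with vertex set $G\sqcup G/P_1\sqcup\dots\sqcup G/P_m$. It is cocompact if $\calr$ is finite.
\end{prop}

The assumption holds in particular if $\calr$ normally generates $N$.

\begin{proof}
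Let $\tilde Y$ be the Bass--Serre tree of the free product $\Gamma$, with trivial edge stabilizers and vertex set $\Gamma\sqcup\Gamma/P_1\sqcup\dots\sqcup\Gamma/P_m$. Let $v_i$ be the vertex $P_i$. The group $N$ acts freely on $\tilde Y$, so $Y=\tilde Y/N$ is a $G$-graph with fundamental group $N$. By assumption, $Y$ is filled by the $G$-translates of closed paths representing the elements of $\calr$.

Let $r=p_1w_1p_2w_2p_3w_3\in\calr$, with $p_j\in P_{i_j}$. It is represented by the image of the path of $\tilde Y$ which joins successively
\[v_{i_1},\qquad p_1w_1v_{i_2},\qquad p_1w_1p_2w_2v_{i_3},\qquad rv_{i_1}.\]
Each of its three pieces is a translate of one of the finitely many segments $[v_i,wv_j]$ with $w\in W$. For each of these segments, add to $Y$ a free orbit of edges joining the endpoints of the translates of its image.

Let $\calc$ be the invariant set containing the following closed paths: each new edge followed by the reverse of the corresponding path of $Y$; the path of three new edges associated with each three-syllable word of $\calr$; and a representative of each remaining element of $\calr$. It fills the enlarged graph, and only finitely many of its orbits have length at least $4$. We conclude by Lemma \ref{lem_fill}.
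\end{proof}

\begin{example}\label{ex_three}
For any set $I$ of positive integers, Proposition \ref{prop_pres} applies to
\[G_I=\grp{a,b,c\mid a^nb^nc^n,\ n\in I},\]
with cyclic $P_i$ and $W=\{1\}$. Let $I$ be the set of powers of $3$. Then $G_I$ is the fundamental group of a complex of groups with three infinite cyclic vertex groups, three edges, and one triangle for each $n\in I\cup\{0\}$. The vertex links are bipartite and simple. They have no circuit of length $4$, because two elements of $I\cup\{0\}$ are determined by their sum. So the complex is non-positively curved \cite[II.12.28]{BH}, and the presentation is aspherical. Thus $H_2(G_I;k)$ is infinite-dimensional for every field $k$, and $G_I$ is not of type $FP_2$ over any ring.
\end{example}

\subsection{Complexes of groups}

Let $\calm$ be the class of finitely generated groups having a model with small vertex stabilizers. A finitely generated small group is in $\calm$, with a point as a model.

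\begin{prop}\label{prop_comb}
Let $G$ act cocompactly and without inversion on a simply connected $2$-complex $Z$, with vertex stabilizers in $\calm$ and finitely generated edge stabilizers. Then $G\in\calm$.
\end{prop}

\begin{proof}
Replace each vertex $v$ of $Z$, equivariantly, by the $1$-skeleton of a model $X_v$ of $G_v$ with small vertex stabilizers. For one edge $e=vw$ in each orbit, add an edge $\tilde e$ from $X_v$ to $X_w$, together with a free orbit of translates. The edges over $e$ are the $g\tilde e$ with $g\in G_e$.

Let $\calc$ be the invariant set containing the following closed paths: the triangles of the $X_v$; for each $s$ in a finite generating set of $G_e$, a path made of $\tilde e$, a path in $X_w$, the reverse of $s\tilde e$, and a path in $X_v$; and a lift of the boundary of one $2$-cell of $Z$ in each orbit.

Consider a cochain with zero sum on $\calc$. After subtracting a coboundary, it vanishes on every $X_v$. It is then constant on the edges over any given edge of $Z$. So it descends to a cocycle on $Z$, which is a coboundary. Thus $\calc$ fills, and Lemma \ref{lem_fill} applies.
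\end{proof}

\begin{proof}[Proof of Corollary \ref{i_cor}]
By Corollary \ref{cor_small}, existence follows once we know that $G\in\calm$.

(1) Write $G=F/N$. If $G$ is of type $FP_2$ over $R$, the $RG$-module $R\otimes N^{ab}$ is generated by the image of a finite set $\calr\subset N$. Suppose that a non-trivial homomorphism $N\to\Z$ kills the conjugates of $\calr$. We may assume that it is onto. It then induces a surjection $R\otimes N^{ab}\to R$ which kills a generating set over $R$, a contradiction. So Proposition \ref{prop_pres} applies with $m=0$, and gives a cocompact model with trivial vertex stabilizers. The assertion on finite generation follows from Theorem \ref{thm_size}.

(2) The group $G$ is finitely presented relative to its peripheral subgroups \cite{Os}. So it acts cocompactly on a simply connected $2$-complex with trivial edge stabilizers, whose vertex stabilizers are trivial or peripheral. Apply Proposition \ref{prop_comb}.

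(3) Replace each $P_i$ by its image in $G$, which is small, and apply Proposition \ref{prop_pres}.
\end{proof}

\section{Groups with no JSJ decomposition}\label{sec_no}

We now prove Theorem \ref{i_no}. All three examples are built from
\[A=\grp{a,s\mid sas\m=a^2},\qquad B=\grp{b,t\mid tbt\m=b^2}.\]
For $i\ge0$, set $a_i=a^{2^i}$ and $b_i=t^{-i}bt^i$, so that $b_{i+1}^2=b_i$. These elements are conjugate to their squares, hence elliptic in every tree. Two commuting elliptic elements have a common fixed point. So $\grp{a_i,b_j}$ is elliptic in every tree whenever $a_i$ and $b_j$ commute.

\subsection{Four syllables}

The following group is in the spirit of the inaccessible example of Bestvina and Feighn \cite{BF2}. Let
\[G_\infty=\grp{A*B\mid [a_i,b_i]=1 \text{ for all } i\ge0}.\]
It retracts onto $A$ and onto $B$. Divide the Bass--Serre tree of $A*B$ by the kernel of $A*B\to G_\infty$, and attach squares along the translates of the relators. This gives a simply connected square complex with one orbit of edges, whose vertex stabilizers are the conjugates of $A$ and $B$.

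\begin{proof}[Proof of Theorem \ref{i_no}(1)]
Let $V_i=\grp{a_i}\times\grp{b_i}$ and $E_i=\grp{a_{i+1}}\times\grp{b_i}$. The group $E_i$ has index $2$ in both $V_i$ and $V_{i+1}$. Let $B_k$ be the quotient of $\grp{a_{k+1}}*B$ by the relations $[a_i,b_i]=1$ for $i>k$. The elements $a_{k+1}$ and $b_k$ commute in $B_k$. They generate a copy of $E_k$, as one sees in the quotient $\grp{a_{k+1}}\times B$. Comparing presentations gives
\[G_\infty=A*_{\grp{a_0}}V_0*_{E_0}V_1*_{E_1}\dots*_{E_{k-1}}V_k*_{E_k}B_k.\]
The Bass--Serre tree $T_k$ of this splitting is universally elliptic. For $i\le k$, the abelian group $V_i$ properly contains its incident edge groups, so it fixes a unique vertex of $T_k$. These vertices lie in distinct orbits.

Suppose that there is a JSJ tree. All $V_i$ are elliptic in it, and it has finitely many orbits of vertices. So, for some $i<j$, conjugates of $V_i$ and $V_j$ fix a common vertex. They then fix a common vertex in $T_j$, a contradiction.
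\end{proof}

\subsection{Accessibility is not sufficient}

Keeping only the first relator, consider the finitely presented group
\[G_0=\grp{A*B\mid [a,b]=1}=P*_{\grp b}B,\qquad\text{where } P=A*_{\grp a}V_0.\]
Let $C_k=\grp{a^{2^k}}\times\grp b\subset P$ and $Q_k=C_k*_{\grp b}B=\grp{a^{2^k},b,t}$. Then $G_0=P*_{C_k}Q_k$. We now denote by $T_k$ the Bass--Serre tree of this amalgam. Its edge stabilizers are isomorphic to $\Z^2$, and they are elliptic in every tree.

Define $g_0=1$, $g_{n+1}=g_na^{2^n}t\m$, and $c_n=g_nbg_n\m$. Since $t\m b^2t=b$ and $a$ commutes with $b$, we have $c_{n+1}^2=c_n$. So the $c_n$ generate a subgroup $H\simeq\Z[1/2]$. For $n\ge k$ we have $g_n\in g_kQ_k$. Hence $H\subset g_kQ_kg_k\m$, and $H$ is elliptic in every $T_k$.

\begin{lem}\label{lem_nofg}
No finitely generated subgroup of $G_0$ containing $H$ is elliptic in all $T_k$.
\end{lem}

\begin{proof}
Let $K\supset H$ be elliptic in all $T_k$. Since $H$ is not finitely generated, it fixes no edge of $T_k$. Therefore $K\subset g_kQ_kg_k\m$ for every $k$. These groups all lie in
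\[Q_0=\grp{a,b,t\mid [a,b]=1,\ tbt\m=b^2}.\]

Let $\pi$ be the map from $Q_0$ onto the free group on $a,t$ which kills $b$. We claim that $\pi(K)=1$. For $k\ge2$, a non-trivial element of $\pi(g_kQ_kg_k\m)$ has the form
\[g_{k-1}\bigl(a^{2^{k-1}}wa^{-2^{k-1}}\bigr)g_{k-1}\m,\qquad\text{with } 1\ne w\in\grp{a^{2^k},t}.\]
The exponents of $a$ in the reduced form of $w$ are multiples of $2^k$. So the reduced form of the middle factor begins and ends with $a^{\pm1}$. The word $g_{k-1}$ is reduced and ends with $t\m$. The element thus has length greater than $2|g_{k-1}|$, which tends to infinity with $k$. This proves the claim.

So $K$ lies in the normal closure of $b$ in $Q_0$. The retraction $Q_0\to B$ which kills $a$ maps this normal closure into $\grp{b_0,b_1,\dots}\simeq\Z[1/2]$, and it sends $c_n$ to $b_n$. Hence $K$ maps onto $\Z[1/2]$, and it is not finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i_no}(2)]
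Over finitely generated abelian subgroups and relative to $H$, the trees $T_k$ are universally elliptic. A JSJ tree would dominate all of them. It would have finitely generated vertex stabilizers, and one of these would contain $H$. This contradicts Lemma \ref{lem_nofg}.

On the other hand, Bestvina and Feighn \cite{BF1} bound the size of all reduced splittings of a finitely presented group over small subgroups. Their theorem applies to $G_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i_no}(3)]
The group $M=SL_3(\Z[1/2])$ is finitely presented. It has property (T), so it is elliptic in every tree. Identify $H$ with a subgroup of elementary matrices of $M$, and let $\hat G=G_0*_HM$. Then
\[\hat G=(g_kPg_k\m)*_{g_kC_kg_k\m}\bigl(g_kQ_kg_k\m*_HM\bigr).\]
The Bass--Serre tree $\hat T_k$ of this one-edge splitting is universally elliptic, and it contains $T_k$ as a $G_0$-invariant subtree.

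Suppose that $\hat G$ has a JSJ tree over finitely generated abelian subgroups, and consider a minimal $G_0$-invariant subtree of it. Since $M$ is elliptic, $H$ fixes a vertex of this subtree. The stabilizer $K$ of that vertex in $G_0$ is finitely generated, because the edge stabilizers are. It is elliptic in every $\hat T_k$, hence in every $T_k$. This contradicts Lemma \ref{lem_nofg}.
\end{proof}

This last example also shows that finite generation of the edge stabilizers cannot be omitted from Proposition \ref{prop_comb}.

\end{document}
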